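# Cancellation of zeros for $L$-functions whose degrees differ by two, and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quotient of two complete cuspidal automorphic $L$-functions over $\mathbb Q$, of degrees $d+2$ and $d$, has infinitely many poles. No condition is placed on the gamma factors or conductors, and the Ramanujan conjecture is not assumed. If the Euler factor of the denominator fails to cancel at a single unramified prime, then the number of poles up to height $T$ is $\Omega(T^{1/2-\varepsilon})$. Applications are given to $\mathrm{GL}(3)$ and to symmetric power $L$-functions.

## 1. Introduction

The complete $L$-function $\Lambda(s,\pi)$ of a unitary cuspidal automorphic representation of $\mathrm{GL}(d,\mathbb A_{\mathbb Q})$ has about $\frac d\pi T\log T$ zeros with $|\Im s|\le T$. Two different such functions are expected to have only finitely many zeros in common. In particular, their quotient should have infinitely many poles. This follows by counting zeros if the denominator has the larger degree, and it is known if the degree of the numerator is larger by at most one.

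In this paper we settle the case where it is larger by two. The basic statement is:

**Theorem 1.1.** *Suppose $\pi$ and $\pi'$ are unitary cuspidal automorphic representations of $\mathrm{GL}(d+2,\mathbb A_{\mathbb Q})$ and $\mathrm{GL}(d,\mathbb A_{\mathbb Q})$, where $d\ge1$. Then $\Lambda(s,\pi)/\Lambda(s,\pi')$ has infinitely many poles.*

We prove more than this. First, the denominator may be any product of cuspidal $L$-functions of total degree $d$; see Theorem 2.1. Second, under a condition which can be checked at one prime, we obtain a power of $T$ poles; see Theorem 2.2.

Our first application concerns the Riemann zeta function. Call a nontrivial zero of $\zeta(s)$ *uncancelled* if $L(s,\pi)$ is nonzero there or vanishes to lower order.

**Theorem 1.2.** *Suppose $\pi$ is a unitary cuspidal automorphic representation of $\mathrm{GL}(3,\mathbb A_{\mathbb Q})$. Then $\zeta(s)$ has infinitely many uncancelled zeros. If $\pi$ is not self-dual, their number up to height $T$ is $\Omega(T^{1/2-\varepsilon})$ for every $\varepsilon>0$.*

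Our second application, Theorem 3.1, is to symmetric powers of holomorphic newforms.

### 1.1. Complete *vs.* incomplete $L$-functions

The incomplete quotient $L(s,\pi)/L(s,\pi')$ usually has infinitely many poles for an uninteresting reason: the trivial zeros of the denominator do not cancel. This happens exactly when the quotient of the gamma factors has infinitely many zeros. An example is $L(s,\pi)/\zeta(s)$, where $\pi$ comes from a Maass form on $\mathrm{SL}(3,\mathbb Z)$ with nonzero, purely imaginary spectral parameters. In such cases the quotient does not have the gamma factor of a form on $\mathrm{GL}(2)$, so the usual converse theorems do not apply. All the poles we count lie in the critical strip.

### 1.2. Comparison with other results on cancellation of zeros

Equal degrees were studied by Murty and Murty [MM] and by Bombieri and Perelli [BP]. Booker [B2] treated all cuspidal pairs where the degree of the numerator is larger by at most one. His classification of positive $L$-data of small degree has been extended by Oliver [O] to all degrees strictly below two.

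For a difference of two, particular quotients were handled by Raghunathan [R1], Neururer and Oliver [NO], and Hochfilzer and Oliver [HO]. The closest result to ours is that of Raghunathan [R2]. He shows that the incomplete quotient always has infinitely many poles, and that infinitely many are in the critical strip if the quotient of the gamma factors has only finitely many zeros. He describes the removal of that condition as work in progress. Theorem 2.1 removes it.

These arguments for a difference of two end with a converse theorem. Ours begins as they do, with the method of additive twists of Conrey and Ghosh [CG] and Booker [B1], but it ends with the circle method. We know of no earlier power lower bound for a difference of two. For the related problem of simple zeros of $\mathrm{GL}(2)$ $L$-functions, power bounds were obtained by a different method in [BMN] and [dF].

The expected number of poles is $\asymp T\log T$, which we do not reach. Also, Theorem 2.2 does not cover quotients such as $L(s,\mathrm{sym}^2f)/\zeta(s)$, where the Euler factors cancel. For these we prove only that there are infinitely many poles.

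### Notation

- We write $s=\sigma+it$, $z=x+iy$ with $y>0$, and $e(x)=e^{2\pi ix}$.
- We write $g(T)=\Omega(h(T))$ if $\limsup_{T\to\infty} g(T)/h(T)>0$.
- A starred sum runs over reduced residue classes.

Implied constants may depend on $\pi$ and $\pi'$.

## 2. Poles of quotients of $L$-functions

Throughout this section $d\geq1$, $\pi$ is a unitary cuspidal representation of $\mathrm{GL}(d+2,\mathbb A_{\mathbb Q})$, and $\pi'$ is an isobaric sum of unitary cuspidal representations of total degree $d$. Their conductors are $N$ and $N'$, and $q=N/N'$. A prime is *good* if it does not divide $NN'$.

### 2.1. Automorphic background

Let $\Pi$ be $\pi$ or $\pi'$, of degree $d_\Pi$, and let $\chi$ be a primitive character of conductor $c$. We use the following known facts.

**Property 1 (Continuation).** The Euler product $L(s,\Pi\times\chi)$ converges absolutely for $\sigma>1$. The function
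$$\Lambda(s,\Pi\times\chi)=N_{\Pi\times\chi}^{s/2}\prod_{j\le d_\Pi}\Gamma_{\mathbb R}(s+\mu_j)\cdot L(s,\Pi\times\chi)$$
is meromorphic of order one with finitely many poles, and is entire if $\Pi=\pi$. It has no zeros in $\sigma\ge1$, and it equals $\overline{\Lambda(1-\bar s,\Pi\times\chi)}$ up to a constant of modulus one. The $\mu_j$ depend on $\chi$ only through its parity, and $\Re\mu_j>-\frac12$. See [GJ, JS1, JS2].

**Property 2 (Local factors).** The factor at $p$ is a product of at most $d_\Pi$ terms $(1-\alpha p^{-s})^{-1}$ with $p^{-d_\Pi}\le|\alpha|\le p^\vartheta$, for a fixed $\vartheta<\frac12$; see [GJ, LRS, MS]. If $p\nmid c$, twisting multiplies each $\alpha$ by $\chi(p)$. If $p$ is good and $p\mid c$, the factor is $1$. If $p$ is good and $p\nmid c$, there are $d_\Pi$ terms and $|\prod\alpha|=1$.

**Property 3 (Conductors).** We have $N_{\Pi\times\chi}\asymp c^{d_\Pi}$. Indeed, its exponent at $p$ is $d_\Pi v_p(c)$ if $p$ is good or if $v_p(c)$ is large [JS3].

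**Property 4 (Orthogonality).** For unitary cuspidal $\Pi_1,\Pi_2$ and $0<\delta\le1$,
$$\sum_p\lambda_{\Pi_1}(p)\overline{\lambda_{\Pi_2}(p)}\,p^{-1-\delta}=\mathbf 1_{\Pi_1\cong\Pi_2}\log(1/\delta)+O_{\Pi_1,\Pi_2}(1).$$
This follows from Rankin–Selberg theory [JS2, Sh] and Hypothesis H, proved in general by Jiang [Ji]. The latter gives $\sum_p\sum_{k\ge2}|\mathrm{tr}A_p^k|^2p^{-k}<\infty$ for the Satake matrices $A_p$.

Put
$$F_\chi(s)=\frac{L(s,\pi\times\chi)}{L(s,\pi'\times\chi)},\qquad F(s)=F_1(s)=\sum_n a_nn^{-s}=\prod_pF_p(p^{-s}).$$
By Property 2, $|a_{p^i}|\le\binom{i+2d+1}{i}p^{i\vartheta}\ll p^i$. If $c$ is prime to $NN'$, Property 4 gives
$$\sum_p|a_p|^2\chi(p)p^{-1-\delta}=\kappa\,\mathbf 1_{c=1}\log(1/\delta)+O_\chi(1),\qquad\kappa\ge2. \tag{2.1}$$
Here $\kappa-1$ is the sum of the squares of the multiplicities in $\pi'$. There is no main term for $c>1$, because twisting by $\chi$ creates ramification at a good prime.

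Define
$$Z(\delta)=\sum_n|a_n|^2n^{-1-\delta}.$$
The Lebedev–Milin inequality says that $\sum|u_i|^2\le\exp\sum k|v_k|^2$ when $\sum u_ix^i=\exp\sum v_kx^k$. Applying it to each $F_p$ and using Property 4 shows that $Z(\delta)<\infty$ for $\delta>0$. Since $|a_p|^2/p\to0$, (2.1) also gives
$$Z(\delta)\ge\prod_p\bigl(1+|a_p|^2p^{-1-\delta}\bigr)=\delta^{-\kappa+o(1)}\qquad(\delta\to0^+). \tag{2.2}$$

In a fixed vertical strip and for large $|t|$, the logarithmic derivative of $L(s,\Pi\times\chi)$ is $\sum_{|\Im\rho-t|\le1}(s-\rho)^{-1}+O_\chi(\log|t|)$, and the sum has $O_\chi(\log|t|)$ terms [IK, Proposition 5.7]. Given finitely many characters and arithmetic progressions, each distant unit interval therefore contains a $t$ at distance $\gg1/\log|t|$ from the ordinates of the zeros and from the progressions. For such $t$, horizontal integration gives
$$F_\chi(\sigma+it)\ll\exp(C\log^2|t|). \tag{2.3}$$
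All contours below are moved across segments of this kind.

Finally, twisting both representations by $|\det|^{i\tau}$ only translates $F$ vertically. We may thus assume that the sum of the $\mu_j$ for $\pi$, minus the sum for $\pi'$, is real.

### 2.2. Intuition for the proofs

Three principles guide the argument.

**Intuition 2.1.** *In degree two, the poles of a Dirichlet series control the poles of its twists.*

The functional equation resembles the modular relation under $z\mapsto-1/(qz)$, which links the twist by $e(n\alpha)$ to the twist by $e(-n/(q\alpha))$. Stirling's formula is enough for this, so the exact gamma factor does not matter.

**Intuition 2.2.** *If the twists behave like those of a cusp form, then so does the mean square of the coefficients.*

For a cusp form $Z(\delta)\asymp1/\delta$, which is incompatible with (2.2). The circle method gives the upper bound using only the sizes of the twists. As in Booker's converse theorem [B3], the root numbers are not needed.

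**Intuition 2.3.** *A few poles do not affect mean values.*

A pole $\rho$ contributes something resembling $n^{\rho-1}$, which is evenly spread over residue classes. But because $\kappa>1$, the weights $|a_n|^2$ concentrate on integers with unusually many small prime factors.

### 2.3. Theorems on quotients of degree two

Let $\mathcal N(T)$ be the number of distinct poles of $\Lambda(s,\pi)/\Lambda(s,\pi')$ with $|t|\le T$. They lie in $0<\sigma<1$. In any fixed strip containing the critical strip, they agree with the poles of $F$ up to a finite set.

**Theorem 2.1.** *We have $\mathcal N(T)\to\infty$.*

**Theorem 2.2.** *Suppose that at some good prime the Satake parameters of $\pi'$, counted with multiplicity, are not contained among those of $\pi$. Then $\mathcal N(T)=\Omega(T^{1/2-\varepsilon})$ for every $\varepsilon>0$.*

### 2.4. Some technical lemmas

The first two lemmas suffice for Theorem 2.1. The remaining ones compute the mean values needed for Theorem 2.2.

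#### 2.4.1. Additive twists

Write $F(s,\alpha)=\sum a_ne(n\alpha)n^{-s}$. A tilde will indicate that $a_n$ is replaced by $\bar a_n$.

Let $\Sigma$ be the set of poles of the gamma factors of $\pi'\times\chi$, for both parities of $\chi$. It meets each vertical strip in a finite set. Fix $\sigma_1>d+4$ such that the line $\sigma=-\sigma_1$ misses $\Sigma$, and put $\Delta=1+2\sigma_1$.

**Lemma 2.3.** *For rational $\alpha$, the function $F(s,\alpha)$ is meromorphic on $\mathbb C$ and holomorphic in $\sigma\ge1$, and it satisfies (2.3) on suitable segments. Its poles in $\sigma<-d-2$ lie in $\Sigma$ and have order at most $d$. On $\sigma=-\sigma_1$, uniformly in $c\ge1$,*
$$\sideset{}{^*}\sum_{a\bmod c}|F(s,a/c)|^2\ll c\,\bigl(c(1+|t|)\bigr)^{2\Delta}. \tag{2.4}$$

*Proof.* Let $\chi=\prod_{p\mid c}\chi_p$ be any character modulo $c$, induced by a primitive $\chi^*$. Put
$$g_\chi(n)=\frac1{\varphi(c)}\sideset{}{^*}\sum_{a\bmod c}\bar\chi(a)e(an/c),\qquad G_\chi(s)=\sum_na_ng_\chi(n)n^{-s}.$$
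Then $F(s,a/c)=\sum_\chi\chi(a)G_\chi(s)$, and the left side of (2.4) equals $\varphi(c)\sum_\chi|G_\chi(s)|^2$.

By the Chinese remainder theorem, $G_\chi$ equals $F_{\chi^*}\prod_{p\mid c}E_p$ up to a constant of modulus one, where
$$E_p=F_{\chi^*,p}^{-1}\sum_{i\ge0}a_{p^i}\,g_{\chi_p}(p^i)\,\xi^i,\qquad\xi=p^{-s}\prod_{\ell\mid c,\ \ell\ne p}\chi_\ell(p),$$
and $F_{\chi^*,p}$ is the factor of $F_{\chi^*}$ at $p$. Let $p^k\,\|\,c$, and let $p^j$ be the conductor of $\chi_p$. If $j\ge1$, only the term $i=k-j$ survives. If $j=0$, then $F_{\chi^*,p}=F_p(\xi)$, and evaluating the Ramanujan sums gives
$$E_p=1-F_p(\xi)^{-1}\Bigl(\sum_{i<k}a_{p^i}\xi^i+\frac{a_{p^{k-1}}\xi^{k-1}}{p-1}\Bigr).$$
So $E_p$ is a rational function of $p^{-s}$ whose poles lie in $-d-2\le\sigma\le\vartheta$. Together with Property 1, this proves everything except (2.4).

Now let $\sigma=-\sigma_1$. The functional equation and Property 3 give
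$$F_{\chi^*}(s)\ll\Bigl((1+|t|)\prod_{p\mid c}p^j\Bigr)^\Delta.$$
By Property 2, $F_{\chi^*,p}^{-1}\ll p^{2\sigma_1}$ at good primes, and $F_{\chi^*,p}^{-1}\ll1$ at the finitely many others. The resulting bounds for $E_p$ depend only on $\chi_p$, so we may sum $p^{2j\Delta}|E_p|^2$ over $\chi_p$ one prime at a time. We use $\sum_{\chi_p}|g_{\chi_p}(n)|^2=1$. At a good prime:

- the characters with $j=k$ contribute at most $p^{2k\Delta}$;
- those with a given $1\le j<k$ contribute $\ll p^{2j\Delta+2(k-j)(1+\sigma_1)}=p^{2k\Delta-2(k-j)\sigma_1}$;
- the principal character contributes $\ll p^{4\sigma_1+2(k-1)(1+\sigma_1)}\le p^{2k\Delta-2}$.

The total is at most $p^{2k\Delta}(1+O(p^{-2}))$. At each remaining prime it is $O(p^{2k\Delta})$. Multiplying over $p\mid c$ gives (2.4). ∎

#### 2.4.2. An approximate modular relation

For an integer $\nu\ge1$, put $\mathcal K_\nu(s,z)=\Gamma(s+\nu)(-2\pi iz)^{-s-\nu}$ and
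$$f_\nu(z)=\sum_na_nn^\nu e(nz)=\frac1{2\pi i}\int_{(2)}F(s)\mathcal K_\nu(s,z)\,ds.$$
Let $\theta=\arg z$ and $\theta_*=\min(\theta,\pi-\theta)$. For $\sigma$ in a compact subset of $(-\nu,\infty)$, Stirling's formula gives
$$\mathcal K_\nu(s,z)\ll|z|^{-\sigma-\nu}(1+|t|)^{\sigma+\nu-1/2}e^{-\theta_*|t|}. \tag{2.5}$$

Fix $0<\sigma_0<\frac12$ so that $F$ has no pole on $\sigma=-\sigma_0$. Let $R_\nu(z)$ be the sum of the residues of $F\mathcal K_\nu$ in $-\sigma_0<\sigma<2$, grouped into the rectangles cut out by the segments in (2.3).

**Lemma 2.4.** *There are constants $\omega_j=\omega_j(\nu)$, with $|\omega_0|=1$, such that for $x$ in a compact subset of $(0,\infty)$ and $y$ bounded,*
$$f_\nu(z)=(\sqrt q\,z)^{-2\nu-1}\sum_{0\le j<\nu}\omega_jz^j\tilde f_{\nu-j}\Bigl(-\frac1{qz}\Bigr)+R_\nu(z)+O(y^{-2}).$$

*Proof.* Move the integral to $\sigma=-\sigma_0$. If $\gamma(s)$ is the quotient of the two gamma factors, then
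$$F(s)=\epsilon\,q^{1/2-s}\,\frac{\overline{\gamma(1-\bar s)}}{\gamma(s)}\,\tilde F(1-s),\qquad|\epsilon|=1.$$
By Stirling's formula, $\gamma(s)(2\pi)^s/\Gamma(s+\nu)$ has an asymptotic expansion $Cs^\mu(1+C_1s^{-1}+\cdots)$, where $\mu$ is real by our normalization. Hence, as $t\to-\infty$,
$$\epsilon\,\frac{\overline{\gamma(1-\bar s)}}{\gamma(s)}\,\Gamma(s+\nu)=(2\pi)^{2s-1}\sum_{j<\nu}\omega_j'\,\Gamma(1-s+\nu-j)+O(|\Gamma(1-s)|),$$
with $|\omega_0'|=1$. After the substitution $s\mapsto1-s$, the $j$th term integrates over the whole line to
$$\omega_j'\,(-i\sqrt q\,z)^{-2\nu-1}\Bigl(\frac{-iqz}{2\pi}\Bigr)^j\tilde f_{\nu-j}\Bigl(-\frac1{qz}\Bigr).$$
Since $0<\theta<\pi/2$, all integrands are $O(e^{-t})$ for $t\ge-1$. For $t<-1$ the error contributes
$$\ll\int_1^\infty v^{1/2+\sigma_0}e^{-\theta v}\,dv\ll y^{-2}.\qquad∎$$

#### 2.4.3. Where the coefficients are concentrated

Let $\mathbb P_\delta$ be the probability measure giving $n$ the mass $|a_n|^2n^{-1-\delta}/Z(\delta)$. The valuations $v_p(n)$ are independent under $\mathbb P_\delta$. Limits in the next three lemmas are taken as $\delta\to0^+$.

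For a good prime $p$, put $b_p(i)=a_{p^i}p^{-i/2}$ and $b_p(-1)=0$. For $j,k\ge0$ define
$$C_p(j,k)=\sum_{i\ge0}b_p(i+j)\overline{b_p(i+k)}-\frac{b_p(j-1)\overline{b_p(k-1)}}{p-1},\qquad r_p(j)=C_p(j,0). \tag{2.6}$$
Thus $\mathbb P_\delta(v_p(n)=i)\to|b_p(i)|^2/r_p(0)$, and $1\le r_p(0)\ll1$.

**Lemma 2.5.** *Let $Q$ be prime to $NN'$. Under $\mathbb P_\delta$, the largest divisor $n'$ of $n$ prime to $Q$ becomes equidistributed among the reduced classes modulo $Q$.*

*Proof.* Let $\chi$ be a nonprincipal character modulo $Q$. By independence,
$$|\mathbb E_\delta\,\chi(n')|^2\le\prod_{p\nmid QNN'}\Bigl(1-2\,\mathbb P_\delta(v_p=0)\,\mathbb P_\delta(v_p=1)\,(1-\Re\chi(p))\Bigr).$$
The product of the two probabilities is $\gg|a_p|^2p^{-1-\delta}$, so the right side tends to $0$ by (2.1). ∎

The next lemma uses Turán's second moment argument.

**Lemma 2.6.** (i) *For every $\varepsilon>0$ there is a periodic set $\mathcal A\subset\mathbb Z$ of density less than $\varepsilon$ with $\lim\mathbb P_\delta(\mathcal A)>1-\varepsilon$.*

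(ii) *For fixed integers $A,B\ge1$ and $h\ne0$,*
$$\sum_{Bn-Am=h}|a_na_m|(nm)^{-(1+\delta)/2}=o(Z(\delta)).$$

*Proof.* Put $\beta_p=\lim\mathbb P_\delta(p\mid n)=1-1/r_p(0)$. Then $\beta_p\ge(1-o(1))|a_p|^2/p$ as $p\to\infty$. By (2.1), the partial sums of $\sum_p(\beta_p-1.8/(p-1))$ are unbounded above. So there are finite sets $\mathcal P$ of primes not dividing $NN'ABh$ for which $L=\sum_{p\in\mathcal P}1/(p-1)$ is arbitrarily large and $\sum_{p\in\mathcal P}\beta_p\ge1.8L$.

Let $\mathcal A$ consist of the integers divisible by at least $1.4L$ primes of $\mathcal P$. By Chebyshev's inequality, $\mathcal A$ has density $O(1/L)$ and $\lim\mathbb P_\delta(\mathcal A)=1-O(1/L)$. This proves (i).

For (ii), if $p\in\mathcal P$ divides $m$, then $n\equiv hB^{-1}\pmod p$. By Lemma 2.5 these conditions on $n$ are independent in the limit, with probabilities at most $1/(p-1)$. So the set of $n$ whose partner $m$ lies in $\mathcal A$ has probability $O(1/L)+o(1)$. Split the sum according to whether $m\in\mathcal A$, and apply Cauchy's inequality to each part. The sum is $\ll(L^{-1/2}+o(1))Z(\delta)$, and $L$ is arbitrarily large. ∎

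#### 2.4.4. Correlations near the real axis

For a real matrix $M=\left(\begin{smallmatrix}*&*\\ u&v\end{smallmatrix}\right)$ of positive determinant, write
$$(g|M)(z)=(\det M)^{5/2}(uz+v)^{-5}g(Mz).$$
On $0<y\le1$ put
$$d\mu_\delta=\frac{(4\pi)^5}{24\,Z(\delta)}\,y^{4+\delta}\,dx\,dy.$$

Let $J$ be an open interval. We consider continuous functions $g$ on the upper half-plane for which $\int_{x\in I}|g|^2d\mu_\delta$ stays bounded for each compact $I\subset J$. By Parseval's identity, $f_2$ is such a function. We say that $g$ is *negligible* on $J$ if these integrals tend to $0$. We write $[g_1,g_2]=C$ on $J$ if
$$\int\psi(x)\,g_1\overline{g_2}\,d\mu_\delta\longrightarrow C\int\psi(x)\,dx\qquad\text{for all }\psi\in C_c^\infty(J).$$
Adding negligible functions does not change this limit.

Both notions pass from $g,g_1,g_2$ on $MJ$ to $g|M,g_1|M,g_2|M$ on $J$, provided $M$ has no pole in $J$. To see this, note that $Z(\delta)\to\infty$, so only small $y$ matters. Hence $\psi$ may be replaced by any compactly supported continuous function of $z$ with the same boundary values. The quantity $y^5g_1\overline{g_2}$ is carried along by $M$, and the remaining measure $y^{\delta-1}dx\,dy$ has Jacobian $|M'|^{1+\delta}$. In the limit this is the Jacobian of $dx$.

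**Lemma 2.7.** *Let $A,B\ge1$ be prime to $NN'$, and let $H$ be an integer prime to $A$. Then on $\mathbb R$,*
$$\Bigl[f_2\Big|\begin{pmatrix}B&H\\0&A\end{pmatrix},f_2\Bigr]=\prod_{p\mid AB}\frac{C_p(v_p(A),v_p(B))}{r_p(0)}.$$

*Proof.* Extend the integral to $y>0$, at a cost of $o(1)$, and insert both Fourier series, indexed by $n$ and $m$ respectively. The terms with $Bn-Am=h\ne0$ contribute
$$\ll\frac1{h^2Z(\delta)}\sum_{Bn-Am=h}|a_na_m|(nm)^{-(1+\delta)/2}.$$
This is $O(h^{-2})$ by Cauchy's inequality, and it tends to $0$ by Lemma 2.6(ii). So the sum over $h\ne0$ tends to $0$.

The terms with $h=0$ give $(1+o(1))\int\psi$ times
$$\frac1{Z(\delta)}\sum_{Bn=Am}\frac{a_n\overline{a_m}}{\sqrt{nm}}\,e(nH/A)\,n^{-\delta}.$$
Here $n$ and $m$ have the same part $n'$ prime to $AB$. Fix the exponents $i=v_p(n)$ for $p\mid AB$, and put $j=v_p(A)$ and $k=v_p(B)$, so that $v_p(m)=i+k-j$. By Lemma 2.5, averaging over $n'$ replaces $e(nH/A)$ by a normalized Ramanujan sum. Its factor at $p$ is $1$ for $i\ge j$, is $-1/(p-1)$ for $i=j-1$, and is $0$ otherwise. The sums over $i$ converge absolutely and uniformly in $\delta$, and they give (2.6). ∎

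### 2.5. Proof of Theorem 2.1

Suppose $\mathcal N(T)$ is bounded.

*Step 1: the poles of the twists.* We show that there is a nonzero polynomial $P$, with all its zeros in $\sigma<1$, such that
$$P(s)F(s,\alpha)\text{ is holomorphic in }\sigma\ge-\sigma_1\text{ for every }\alpha\in\mathbb Q. \tag{2.7}$$
We use a version of the transformation formula of Kaczorowski and Perelli [KP1], and separate its terms as in [B1, BK].

Let $\alpha>0$ be rational and put $\beta=1/(q\alpha)$. In Lemma 2.4 we now have $R_\nu=O(1)$. Take $z=\alpha+iy$, multiply by $y^{s+\nu-1}$, and integrate over $0<y<\alpha$, initially for large $\sigma$. Write $\equiv$ for equality up to a function holomorphic in $\sigma>2-\nu$. The left side gives $(2\pi)^{-s-\nu}\Gamma(s+\nu)F(s,\alpha)$ up to an entire function, and the error terms are $\equiv0$.

In the $j$th term on the right, substitute $y=\alpha v/(1-iv)$. Then $z=\alpha/(1-iv)$ and $-1/(qz)=-\beta+i\beta v$. The term becomes
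$$q^{-\nu-1/2}\omega_j\alpha^{s+j-\nu-1}\int\tilde f_{\nu-j}(-\beta+i\beta v)\,v^{s+\nu-1}(1-iv)^{\nu-j-s}\,dv,$$
taken over an arc from $0$ inside the sector $|\arg v|\le\pi/4$, $|v|<1$. By Cauchy's theorem, replacing the arc by $[0,\frac12]$ changes the integral by an entire function.

Expand $(1-iv)^{\nu-j-s}$ with remainder $O(v^{\nu-j})$. Since $\tilde f_{\nu-j}\ll v^{j-\nu-2}$, the remainder contributes $\equiv0$. Integrating the other terms gives
$$F(s,\alpha)\equiv(q\alpha^2)^{s-1/2}\sum_{0\le k<\nu}\alpha^kP_k(s)\,\tilde F(s+k,-\beta), \tag{2.8}$$
where
$$P_k(s)=\sum_{j+l=k}\omega_j\Bigl(\frac{-iq}{2\pi}\Bigr)^l\binom{\nu-j-s}{l}\frac{\Gamma(s+\nu+l)}{\Gamma(s+\nu)}.$$
The polynomial $P_k$ is independent of $\alpha$. It has degree exactly $2k$, because $\omega_0\ne0$.

Replace $\beta$ by $\beta,\beta+1,\dots,\beta+\nu-1$. This leaves each $\tilde F(s+k,-\beta)$ unchanged and gives $\nu$ distinct rational values of $\alpha$. Inverting a Vandermonde matrix, we find that each $P_k(s)\tilde F(s+k,-\beta)$ is $\equiv$ a combination of the functions $F(s,\alpha)$ with entire coefficients.

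Take $k=d+4$ and $\nu>\sigma_1+k+2$. If $-\sigma_1\le\Re(s+k)\le1$, then $2-\nu<\sigma<-d-2$. By Lemma 2.3, the poles of $P_k(s)\tilde F(s+k,-\beta)$ in that strip lie in $\Sigma$ and have order at most $d$. Thus the poles of all rational twists in $-\sigma_1\le\sigma\le1$ lie in one finite set and have bounded order. There are none in $\sigma\ge1$, so (2.7) follows.

*Step 2: the circle method.* Keep this $\nu$. For $X\ge1$ put
$$\mathcal M(X)=X^{-2\nu}\int_{1/X}^{2/X}\!\!\int_0^1|f_\nu(z)|^2\,dx\,dy\ \gg\ \frac1X\sum_{X<n\le2X}|a_n|^2.$$
We will show that $\mathcal M$ is bounded. Then $Z(\delta)\ll1/\delta$, which contradicts (2.2).

Moving the contour gives $f_\nu(a/c+z)=S_{a/c}(z)+I_{a/c}(z)$, where
$$I_{a/c}(z)=\frac1{2\pi i}\int_{(-\sigma_1)}F(s,a/c)\,\mathcal K_\nu(s,z)\,ds.$$
By (2.7), the sum of residues $S_{a/c}$ lies in a fixed finite-dimensional space $\mathcal S$. This space is spanned by the functions $z^{-\rho-\nu}\log^lz$ with $P(\rho)=0$ and $l<\deg P$.

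For $U\ge1$, let $\mathcal B(X,U)$ be the box $1/X\le y\le2/X$, $|x|\le U/X$. By Plancherel's theorem on each ray, together with (2.4) and (2.5),
$$\sideset{}{^*}\sum_{a}\int_0^\infty|I_{a/c}(re^{i\theta})|^2\,r^{2\nu-2\sigma_1}\frac{dr}r\ll c^{2\Delta+1}\theta_*^{-2\nu-\Delta-1}.$$
In the box we have $r\asymp1/(X\theta_*)$ and $\theta_*\gg1/U$. Integrating over $\theta$ gives
$$\sideset{}{^*}\sum_a\iint_{\mathcal B(X,U)}|I_{a/c}|^2\,dx\,dy\ll X^{2\nu-\Delta-1}(cU)^{2\Delta+1}. \tag{2.9}$$

Let $K\ge3$ be a constant to be chosen, let $X\ge K^2$, and put $Q=\sqrt X/K$. Implied constants will not depend on $K$. By Dirichlet's theorem, the boxes $a/c+\mathcal B(X,X/(cQ))$ with $c\le Q$ cover the domain of integration of $\mathcal M(X)$ modulo $1$. By (2.9), the terms $I_{a/c}$ contribute to $\mathcal M(X)$ an amount
$$\ll Q\,X^{-\Delta-1}(X/Q)^{2\Delta+1}=K^{2\Delta}.$$

We bound the terms $S_{a/c}$ by values of $\mathcal M$ at smaller scales. Let $C\le Q$ be a power of $2$, consider $C\le c<2C$, and put $Y=8C^2\le X$. The boxes $a/c+\mathcal B(Y,1)$ are disjoint modulo $1$. So (2.9) gives
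$$\sum_{C\le c<2C}\ \sideset{}{^*}\sum_a\iint_{\mathcal B(Y,1)}|S_{a/c}|^2\ll Y^{2\nu}(\mathcal M(Y)+1).$$

Fix $b\in(0,1)$ exceeding the real parts of the zeros of $P$. The space $\mathcal S$ is invariant under dilation, and all norms on it are equivalent. Hence, for $S\in\mathcal S$ and $|Yz|\le10$,
$$|S(z)|^2\ll|Yz|^{-2\nu-2b}\,Y^2\iint_{\mathcal B(Y,1)}|S|^2.$$
The condition $|Yz|\le10$ holds on $\mathcal B(X,X/(cQ))$, and the integral of $|z|^{-2\nu-2b}$ over that box is $\ll X^{2\nu+2b-2}$. So these $S_{a/c}$ contribute $\ll(Y/X)^{2-2b}(\mathcal M(Y)+1)$ to $\mathcal M(X)$. Summing over $C$, we obtain
$$\mathcal M(X)\ll K^{2\Delta}+K^{-4(1-b)}\max_{1\le Y\le X}\mathcal M(Y).$$
Choose $K$ so that the last coefficient, including the implied constant, is at most $\frac12$. Since $\mathcal M$ is continuous, it is bounded. ∎

### 2.6. Proof of Theorem 2.2

Suppose $\mathcal N(T)\ll T^\lambda$ for some $0<\lambda<\frac12$. We will show that $1/F_p$ is a polynomial at every good prime, contrary to the hypothesis. Kaczorowski and Perelli [KP2] derived polynomial Euler factors from analytic properties of twists. Here we derive them from mean values.

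Write $f=f_2$ and $W=\left(\begin{smallmatrix}0&-1\\ q&0\end{smallmatrix}\right)$. Since $\tilde f_1(z)\ll y^{-9/4}$, Lemma 2.4 gives
$$f-\omega_0\,\tilde f|W=R_2+O(y^{-9/4}). \tag{2.10}$$

*Step 1: $R_2$ is negligible on $(0,\infty)$.* Use coordinates $z=e^{u+i/T}$ with $T\ge1$. For bounded $u$ we have $y^{4+\delta}dx\,dy\asymp T^{-6-\delta}du\,dT$.

Let $w$ be a real, compactly supported function equal to $1$ on a given interval, such that $\int w(u)e^{-su}du\ll\exp(-|t|^{1/2})$ for bounded $\sigma$. A Gevrey cutoff of index $3/2$ will do. Put
$$\mathcal F_Tg(\tau)=\int w(u)\,g(e^{u+i/T})\,e^{i\tau u}\,du.$$
By Plancherel's theorem it is enough to prove that
$$\int_1^\infty\|\mathcal F_TR_2\|_2^2\,T^{-6-\delta}\,dT=o(Z(\delta)). \tag{2.11}$$
Any bounded range of $T$ may be discarded. By (2.5), for $-1\le\sigma\le2$,
$$\mathcal F_T\mathcal K_2(s,\cdot)(\tau)\ll(1+|t|)^{\sigma+3/2}e^{-|t|/T}\exp(-|t-\tau|^{1/2}). \tag{2.12}$$

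Put $\eta=(\frac12-\lambda)/4$. Let $\mathcal T$ be the set of $\tau$ within $T^\eta$ of the ordinate of a pole of $F$ with $\sigma>-\sigma_0$ and $|t|\le T^{1+\eta}$. It has measure $\ll T^{\lambda+2\eta}$ and diameter $\ll T^{1+\eta}$.

The function $R_2$ is a sum of integrals around those rectangles which contain a pole. For $\tau\notin\mathcal T$, every point on such a rectangle has $|t-\tau|\gg T^\eta$ or $|t|\gg T^{1+\eta}$. So (2.3) and (2.12) give
$$\int_{\mathbb R\setminus\mathcal T}|\mathcal F_TR_2|^2\,d\tau\ll1.$$

On $\mathcal T$ we use (2.10), whose error term contributes $O(1)$ to (2.11). We have
$$(\tilde f|W)(z)=(\sqrt q\,z)^{-5}\,\overline{f(e^{-u-\log q+i/T})}.$$
So $|\mathcal F_T(\tilde f|W)|$ has the form $|\mathcal F_Tf|$ for another cutoff with the same Fourier decay. It remains to estimate $\int_{\mathcal T}|\mathcal F_Tf|^2$.

For this we use the Halász–Montgomery method [Mo, Chapter 8]. Fix $\varepsilon\in(0,1)$ and take $\mathcal A$ from Lemma 2.6(i). Let $\phi\ge0$ be smooth and compactly supported in $(0,\infty)$, with $\phi\ge1$ on $[1,2]$. Mellin inversion and the standard bound for Hurwitz zeta functions on $\sigma=0$ give
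$$\sum_{n\in\mathcal A}\phi(n/Y)n^{-it}\ll\frac{\varepsilon Y}{1+t^2}+C_{\mathcal A}(1+|t|)^{1/2}\log(2+|t|).$$
By duality and Schur's test, for any coefficients $c_n$ and any real $v$,
$$\int_{\mathcal T+v}\Bigl|\sum_{\substack{Y\le n<2Y\\ n\in\mathcal A}}c_nn^{-it}\Bigr|^2dt\ll\bigl(\varepsilon Y+C_{\mathcal A}T^{1-\eta}\bigr)\sum|c_n|^2.$$
The same holds with $\mathbb Z$ and $1$ in place of $\mathcal A$ and $\varepsilon$. We may assume that $C_{\mathcal A}T^{-\eta}\le\varepsilon$.

For $Y=1,2,4,\dots$ put
$$D_Y(s)=\sum_{Y\le n<2Y}a_nn^{-s},\qquad m(Y)=\sum_{Y\le n<2Y}\frac{|a_n|^2}n\,(\varepsilon+\mathbf 1_{n\notin\mathcal A}).$$
Treating $n\in\mathcal A$ and $n\notin\mathcal A$ separately, we get
$$\int_{\mathcal T+v}|D_Y(\sigma+it)|^2\,dt\ll(Y+T)\,Y^{1-2\sigma}m(Y),$$
with an implied constant independent of $\varepsilon$.

The part of $f$ with $Y\le n<2Y$ is $f^Y=\frac1{2\pi i}\int_{(\sigma)}D_Y\mathcal K_2\,ds$. Take $\sigma=0$ if $Y\le T$, and $\sigma=2$ otherwise. By (2.12) and Minkowski's inequality,
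$$\int_{\mathcal T}|\mathcal F_Tf^Y|^2\,d\tau\ll T^{2\sigma+3}(Y+T)\,Y^{1-2\sigma}m(Y)\ll T^5\min\Bigl(\frac YT,\frac TY\Bigr)m(Y).$$
Summing over $Y$ with Cauchy's inequality gives
$$\int_{\mathcal T}|\mathcal F_Tf|^2\,d\tau\ll T^5\sum_Y\min\Bigl(\frac YT,\frac TY\Bigr)^{1/2}m(Y).$$
For small $\delta$, this contributes $\ll\sum_Ym(Y)Y^{-\delta}\ll\varepsilon Z(\delta)$ to (2.11). Since $\varepsilon$ is arbitrary, (2.11) holds.

*Step 2: an identity between local factors.* Let $V_c=\left(\begin{smallmatrix}1&0\\ c&1\end{smallmatrix}\right)$, where $c$ is a positive multiple of $N$. Then $c/q$ is an integer and $WV_c=\left(\begin{smallmatrix}1&-c/q\\0&1\end{smallmatrix}\right)W$. So $\tilde f|W$ is invariant under $V_c$. Since $V_c$ maps $(0,\infty)$ into itself, (2.10) and Step 1 show that $f|V_c-f$ is negligible on $(0,\infty)$.

Let $B=\prod p^{k_p}\equiv1\pmod N$ be a product of good primes. Let $A=\prod_{p\mid B}p^{j_p}$ with any $j_p\ge0$, and put $H=(1-B)/N$, which is prime to $AB$. Then
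$$M_1V_N=V_{AN}M_2,\qquad\text{where}\quad M_1=\begin{pmatrix}B&H\\0&A\end{pmatrix},\quad M_2=\begin{pmatrix}1&H\\0&AB\end{pmatrix}.$$
The interval $(-H,\infty)$ lies in $(0,\infty)$, and $M_2$ maps it onto $(0,\infty)$. On that interval, therefore,
$$[f|M_1,f]=[f|M_1V_N,\,f|V_N]=[f|V_{AN}M_2,\,f|V_N]=[f|M_2,f].$$
Lemma 2.7 now gives
$$\prod_{p\mid B}C_p(j_p,k_p)=\prod_{p\mid B}r_p(j_p+k_p). \tag{2.13}$$

*Step 3: the Hecke recursion.* For a good prime $\ell$, the numbers $r_\ell(j)$ are Fourier coefficients of $|F_\ell(\xi)|^2$ on the circle $|\xi|=\ell^{-1/2}$. The function $F_\ell$ is nonconstant, and it has no zeros or poles in the closed disc. So its modulus on the circle is not constant, and $r_\ell(j_\ell+1)\ne0$ for some $j_\ell\ge0$.

Fix a good prime $p$. Choose two further good primes $\ell_1\ne\ell_2$ with $p\ell_1\equiv p\ell_2\equiv1\pmod N$. For $\ell=\ell_1$ or $\ell_2$, (2.13) with $B=p\ell$ reads
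$$C_p(j,1)\,C_\ell(j_\ell,1)=r_p(j+1)\,r_\ell(j_\ell+1)\qquad(j\ge0).$$
The right side is nonzero for some $j$. So $\omega=r_\ell(j_\ell+1)/C_\ell(j_\ell,1)$ is defined, is nonzero, and is the same for $\ell_1$ and $\ell_2$. Using also $B=p^2\ell_1\ell_2$, and dropping the subscript $p$, we obtain
$$C(j,1)=\omega\,r(j+1),\qquad C(j,2)=\omega^2\,r(j+2).$$

On the other hand, (2.6) gives directly, for $j\ge1$,
$$C(j,1)=r(j-1)-\frac{p\,b(j-1)}{p-1},\qquad C(j,1)-C(j+1,2)=\frac{p\,\overline{b(1)}\,b(j)-b(j-1)}{p-1}.$$
Combining the four relations,
$$\frac{p\,\overline{b(1)}\,b(j)-b(j-1)}{p-1}=\omega\bigl(r(j+1)-\omega\,r(j+3)\bigr)=\frac{\omega\,p\,b(j+1)}{p-1}.$$
That is,
$$\omega\,a_{p^{j+1}}=\bar a_p\,a_{p^j}-a_{p^{j-1}}\qquad(j\ge1).$$
Hence $(\omega-\bar a_p\xi+\xi^2)F_p(\xi)$ is a polynomial. It is bounded as $\xi\to\infty$, because $F_p$ is a ratio of polynomials of degrees $d$ and $d+2$. So it is a nonzero constant, and $1/F_p$ is a quadratic polynomial. Thus the Satake parameters of $\pi'$ are contained among those of $\pi$ at every good prime, which is the required contradiction. ∎

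## 3. Applications

Theorem 1.1 is the case of Theorem 2.1 in which $\pi'$ is cuspidal. To apply Theorem 2.2 one must find a prime where the Euler factors do not cancel. On $\mathrm{GL}(3)$ this can be done by a global argument.

*Proof of Theorem 1.2.* The first statement is Theorem 2.1 with $\pi'$ trivial. For the second, suppose the hypothesis of Theorem 2.2 fails. Then at each good prime the Satake parameters of $\pi$ have the form $\{1,\alpha,\beta\}$. Let $\omega_\pi$ be the central character. Both $\pi\boxplus\omega_\pi$ and $(\tilde\pi\otimes\omega_\pi)\boxplus1$ have parameters $\{1,\alpha,\beta,\alpha\beta\}$. An isobaric representation is determined by almost all of its Satake parameters, and its cuspidal constituents are unique [JS2]. So $\omega_\pi=1$ and $\pi\cong\tilde\pi$. ∎

Newton and Thorne [NT] proved that every symmetric power of a non-CM holomorphic newform of weight at least $2$ is cuspidal automorphic. Theorem 2.1 therefore gives the following, with no relation required between the weights or the levels.

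**Theorem 3.1.** *Let $f$ and $g$ be non-CM holomorphic newforms of weight at least $2$, and let $n\ge0$. Then $\Lambda(s,\mathrm{sym}^{n+2}f)/\Lambda(s,\mathrm{sym}^ng)$ has infinitely many poles. The same holds if the denominator is a product of $n+1$ complete Dirichlet $L$-functions.*

In a given example, the hypothesis of Theorem 2.2 is easy to test. Let $f$ and $g$ be the newforms of level $1$ and weights $12$ and $16$. Their normalized eigenvalues at $2$ are $-3\sqrt2/8$ and $27\sqrt2/32$. The Satake parameters of $\mathrm{sym}^3f$ at $2$ form two conjugate pairs, with traces $-3\sqrt2/8$ and $261\sqrt2/256$. Neither pair is that of $g$. So $\Lambda(s,\mathrm{sym}^3f)/\Lambda(s,g)$ has $\Omega(T^{1/2-\varepsilon})$ poles up to height $T$.

## References

[B1] A. R. Booker, Poles of Artin $L$-functions and the strong Artin conjecture, *Ann. of Math.* 158 (2003).

[B2] A. R. Booker, $L$-functions as distributions, *Math. Ann.* 363 (2015).

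[B3] A. R. Booker, A converse theorem without root numbers, *Mathematika* 65 (2019).

[BK] A. R. Booker and M. Krishnamurthy, Weil's converse theorem with poles, *Int. Math. Res. Not.* (2014).

[BMN] A. R. Booker, M. B. Milinovich and N. Ng, Quantitative estimates for simple zeros of $L$-functions, *Mathematika* 65 (2019).

[BP] E. Bombieri and A. Perelli, Distinct zeros of $L$-functions, *Acta Arith.* 83 (1998).

[CG] J. B. Conrey and A. Ghosh, Simple zeros of the Ramanujan $\tau$-Dirichlet series, *Invent. Math.* 94 (1988).

[dF] A. de Faveri, Simple zeros of $\mathrm{GL}(2)$ $L$-functions, arXiv:2109.15311.

[GJ] R. Godement and H. Jacquet, *Zeta functions of simple algebras*, Lecture Notes in Math. 260, Springer, 1972.

[HO] L. Hochfilzer and T. Oliver, Ratios of Artin $L$-functions, arXiv:1910.02821.

[IK] H. Iwaniec and E. Kowalski, *Analytic number theory*, Amer. Math. Soc., 2004.

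[Ji] Y. Jiang, On Hypothesis H of Rudnick and Sarnak, arXiv:2507.20653.

[JS1] H. Jacquet and J. A. Shalika, A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$, *Invent. Math.* 38 (1976).

[JS2] H. Jacquet and J. A. Shalika, On Euler products and the classification of automorphic representations I, II, *Amer. J. Math.* 103 (1981).

[JS3] H. Jacquet and J. A. Shalika, A lemma on highly ramified $\epsilon$-factors, *Math. Ann.* 271 (1985).

[KP1] J. Kaczorowski and A. Perelli, Twists, Euler products and a converse theorem for $L$-functions of degree 2 in the Selberg class, arXiv:1207.2312.

[KP2] J. Kaczorowski and A. Perelli, Twists by Dirichlet characters and polynomial Euler products of $L$-functions, arXiv:2303.02417.

[LRS] W. Luo, Z. Rudnick and P. Sarnak, On the generalized Ramanujan conjecture for $\mathrm{GL}(n)$, *Proc. Sympos. Pure Math.* 66, Part 2 (1999).

[MM] M. R. Murty and V. K. Murty, Strong multiplicity one for Selberg's class, *C. R. Acad. Sci. Paris* 319 (1994).

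[Mo] H. L. Montgomery, *Topics in multiplicative number theory*, Lecture Notes in Math. 227, Springer, 1971.

[MS] W. Müller and B. Speh, Absolute convergence of the spectral side of the Arthur trace formula for $\mathrm{GL}_n$, *Geom. Funct. Anal.* 14 (2004).

[NO] M. Neururer and T. Oliver, Weil's converse theorem for Maass forms and cancellation of zeros, arXiv:1809.06586.

[NT] J. Newton and J. A. Thorne, Symmetric power functoriality for holomorphic modular forms, II, *Publ. Math. IHÉS* 134 (2021).

[O] T. Oliver, Classification of low degree $L$-data, arXiv:2612.26399.

[R1] R. Raghunathan, A comparison of zeros of $L$-functions, *Math. Res. Lett.* 6 (1999).

[R2] R. Raghunathan, Quotients of $L$-functions: degrees $n$ and $n-2$, arXiv:2403.13895.

[Sh] F. Shahidi, On certain $L$-functions, *Amer. J. Math.* 103 (1981).
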